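\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title[The $\ell^1$-indices of subspaces]{The Bourgain $\ell^{1}$-indices of the subspaces of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a separable Banach space $X$ is the set of ordinals $\eta$ for which some infinite dimensional subspace of $X$ has Bourgain $\ell^1$-index $\omega^\eta$. We determine exactly which sets of ordinals are spectra. For spaces not containing $\ell^1$, they are the sets of nonzero countable ordinals that have a largest element and contain no $\omega^\xi$ with $\xi$ a limit ordinal. The same description holds for the Szlenk index. In particular, every possible countable value of either index is shared by all infinite dimensional subspaces of some reflexive space. For spaces containing $\ell^1$, the countable part of the spectrum can be any analytic set of the possible exponents, and nothing else.
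\end{abstract}
\maketitle

\section{Introduction}

Banach spaces are real. Unless stated otherwise, they are infinite dimensional, and so are their (closed) subspaces. A \emph{tree} is a set of nonempty finite sequences closed under passing to nonempty initial segments. If $T$ has no infinite branch, let $D(T)$ be $T$ without its maximal nodes. Iterate $D$, taking intersections at limit stages, and let $o(T)$ be the first $\alpha$ with $D^\alpha(T)=\emptyset$. An \emph{$\ell^1$-$C$ tree} on a Banach space $X$ is a tree whose nodes $(x_1,\dots,x_n)$ consist of unit vectors satisfying $\|\sum\lambda_jx_j\|\ge C^{-1}\sum|\lambda_j|$ for all scalars. For separable $X$ not containing $\ell^1$, the supremum $I(X)$ of the orders of these trees, over all $C$, is countable \cite{B}. This is Bourgain's \emph{$\ell^1$-index}. If $X$ contains $\ell^1$, put $I(X)=\omega_1=\omega^{\omega_1}$.

Call an ordinal $\eta$ \emph{permitted} if $1\le\eta<\omega_1$ and $\eta\ne\omega^\xi$ for every limit ordinal $\xi$. Judd and Odell \cite[\S5]{JO} proved that a countable value of $I$ has the form $\omega^\eta$ with $\eta$ permitted. By computing the index of mixed Tsirelson spaces, Leung and Tang \cite{LT2} showed that all these values occur. The countable values of the Szlenk index $\Sz$ are the same; see Causey \cite{C} and Causey and Lancien \cite{CL}.

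Questions about distortion and minimality depend on what happens to the index when one passes to a subspace. Define the \emph{spectrum} of $X$ to be
\[
\{\eta: I(Y)=\omega^\eta\text{ for some subspace }Y\text{ of }X\}.
\]
Our aim is to find all spectra. A set of countable ordinals is \emph{analytic} if it is the set of order types of the well-orders in some analytic set of linear orders on subsets of $\N$. Every countable set of countable ordinals is analytic. So are many uncountable sets, such as $\{\omega^\xi\cdot2:\xi<\omega_1\}$.

\begin{theorem}\label{main}
A set of ordinals $\Sigma$ is the spectrum of a separable Banach space if and only if
\begin{enumerate}
\item[(a)] each element of $\Sigma$ is permitted or equal to $\omega_1$,
\item[(b)] $\Sigma$ has a largest element, and
\item[(c)] $\Sigma\setminus\{\omega_1\}$ is analytic.
\end{enumerate}
The space can be chosen with an unconditional basis. If $\omega_1\notin\Sigma$, then \textup{(c)} is redundant and the space can also be chosen reflexive.
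\end{theorem}

\begin{corollary}\label{her}
For every permitted $\eta$ there is a reflexive space with an unconditional basis all of whose subspaces have $\ell^1$-index $\omega^\eta$.
\end{corollary}

\begin{theorem}\label{szlenk}
A set $\Sigma$ has the form $\{\rho:\Sz(Y)=\omega^\rho\text{ for some subspace }Y\text{ of }X\}$, with $X^*$ separable, if and only if it consists of permitted ordinals and has a largest element. The space $X$ can be chosen reflexive with an unconditional basis.
\end{theorem}

Some cases of Corollary \ref{her} are known. The spaces $\ell^2$ and $T^*$ (the original Tsirelson space) give $\eta=1$ and $\eta=2$, and the Tsirelson spaces of higher order give $\eta=\omega^{\xi+1}$; see \cite{JO}. Leung and Tang \cite{LT3} characterized when all block subspaces of a mixed Tsirelson space have large index. Argyros, Manoussakis and Pelczar \cite{AMP} constructed spaces without $\ell^1$-spreading models in which the index of every subspace exceeds a given countable ordinal.

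Our spaces are mixed Tsirelson spaces in which the operations apply only to averages of rapidly growing size. This device, saturation under constraints, is due to Odell and Schlumprecht \cite{OS}. We use it in the form developed by Argyros, Beanland and Motakis \cite{ABM}. In \S2 we give a criterion for upper bounds, by the method of \cite[\S3]{LT2}, and in \S3 we verify it for our spaces. In \S4 a transfinite version of the $\alpha$-index argument of \cite{ABM} gives matching lower bounds in subspaces. That argument is arranged to work over orders that are not well-founded, which is what allows uncountable spectra. The spaces are assembled in \S5 and \S6. The construction in \S6 modifies the Baire sums of Argyros and Dodos \cite{AD}; compare also \cite{DL}.

We use the notation of \cite{LT2} for families of finite subsets of $\N$. Thus $E<F$ means $\max E<\min F$. A \emph{spreading} of $\{n_1<\dots<n_k\}$ is a set $\{m_1<\dots<m_k\}$ with all $m_i\ge n_i$. A family is \emph{regular} if it is closed under subsets and spreadings and is compact in $2^\N$. Then $\iota(\cF)$ denotes the ordinal $\alpha$ for which the Cantor--Bendixson derivative $\cF^{(\alpha)}$ is $\{\emptyset\}$. The family $\cF[\cG]$ consists of the unions of sets $G_1<\dots<G_k$ in $\cG$ with $\{\min G_i\}\in\cF$.

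The Schreier families are $\cS_0=\{F:|F|\le1\}$, $\cS_1=\{F:|F|\le\min F\}$, and
\begin{equation}\label{rec}
\cS_{\alpha+1}=\cS_1[\cS_\alpha],\qquad
\cS_\alpha=\{F:F\in\cS_{\alpha_n}\text{ for some }n\le\min F\},
\end{equation}
where in the second formula $\alpha$ is a limit and $(\alpha_n)$ increases strictly to $\alpha$. We need three facts.
\begin{enumerate}
\item[(F1)] $\cS_\beta$ is regular and $\iota(\cS_\beta)=\omega^\beta$. If $\alpha<\beta$, all members of $\cS_\alpha$ with large enough minimum belong to $\cS_\beta$ (\cite{AA}, \cite[Proposition 3.2]{OTW}).
\item[(F2)] For a standard choice of the sequences $(\alpha_n)$, one has $\cS_\alpha[\cS_{\omega^\zeta m}]=\cS_{\omega^\zeta m+\alpha}$ whenever $\alpha\le\omega^\zeta$ and $m<\omega$ \cite[Lemma 25]{LT2}.
\item[(F3)] If $\cR_1,\dots,\cR_N$ are regular with $\iota(\cR_i)<\omega^\rho$, the same is true of $\{F_1\cup\dots\cup F_N:F_i\in\cR_i\}$.
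\end{enumerate}
For (F3), note that this family is a continuous image of $\prod\cR_i$, whose Cantor--Bendixson rank is the natural sum of the ranks.

\section{Bounds on the indices}

A \emph{norming set} is a set $K\subseteq c_{00}$ that contains the unit vectors, is bounded by $1$ in the sup norm, and is closed under changes of signs of coordinates and restrictions to subsets of $\N$. Let $X_K$ be the completion of $c_{00}$ under $\|x\|=\sup_{f\in K}f(x)$. The unit vectors form a normalized $1$-unconditional basis of $X_K$.

Suppose that $f\in K$, and that $x_1<\dots<x_p$ are blocks in the unit ball of $X_K$ with $|f(x_j)|\ge\varepsilon$ for all $j$. We call $\{\max\supp x_j:j\le p\}$ an \emph{$\varepsilon$-trace} of $f$, or of $K$. For $1\le\rho<\omega_1$, say that $K$ is \emph{$\rho$-thin} if, for each $\varepsilon>0$, its $\varepsilon$-traces all lie in one regular family $\cR$ with $\iota(\cR)<\omega^\rho$.

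For weak$^*$ compact $A\subseteq X^*$, let $s_\varepsilon(A)$ be the set of points of $A$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\varepsilon$. Then $\Sz(A)$ is the supremum over $\varepsilon$ of the first $\alpha$ with $s^\alpha_\varepsilon(A)=\emptyset$, and $\Sz(X)=\Sz(B_{X^*})$. Both $I$ and $\Sz$ are monotone under isomorphic embeddings.

\begin{proposition}\label{upper}
If $K$ is $\rho$-thin, then $I(X_K)\le\omega^{1+\rho}$ and $\Sz(X_K)\le\omega^\rho$.
\end{proposition}

\begin{proof}
Let $I_b$ be defined like $I$, using only trees of block sequences. By \cite[\S5]{JO}, $I\le\omega\cdot I_b$. So suppose that $T$ is an $\ell^1$-$C$ tree of block sequences which is ill-founded or has order greater than $\omega^\rho$. Put $\varepsilon=1/(3C)$ and take $\cR$ as above. Choose $\beta<\rho$ and $r\in\N$ with $\iota(\cR)<\omega^\beta r$. The family $(\cS_\beta)^r$ of unions of $r$ successive members of $\cS_\beta$ has index $\omega^\beta r$.

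Let $\cG$ consist of the spreadings of subsets of the sets $\{\max\supp x_j\}$, $(x_j)\in T$. By \cite[Proposition 12]{LT1}, either $\cG$ is not compact or $\iota(\cG)\ge o(T)>\omega^{\beta+1}$. Gasparis's theorem \cite{G} says that any infinite set has an infinite subset on which one of two given hereditary families is contained in the other. Restricting a spreading family to an infinite set does not change its index. Hence there is an infinite $M$ such that
\[
\cS_{\beta+1}\cap[M]^{<\infty}\subseteq\cG,\qquad
\cR\cap[M]^{<\infty}\subseteq(\cS_\beta)^r .
\]
By \cite[Proposition 3.6]{OTW}, some $F\in\cS_{\beta+1}\cap[M]^{<\infty}$ carries a probability measure giving mass less than $\varepsilon/r$ to every member of $\cS_\beta$. List its weights in order as $(\lambda_j)$.

The set $F$ is a spreading of $\{\max\supp x_j\}$ for a subsequence $(x_j)$ of a node of $T$. Pick $f\in K$ with $f(\sum\lambda_jx_j)\ge2\varepsilon$. The indices $j$ with $|f(x_j)|\ge\varepsilon$ have total weight at least $\varepsilon$. The corresponding subset of $F$ is a spreading of an $\varepsilon$-trace, so it lies in $\cR$ and has mass less than $\varepsilon$. This contradiction proves the first bound.

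In particular $X_K$ does not contain $\ell^1$, so its basis is shrinking. Now let $\varepsilon>0$ be arbitrary, with corresponding family $\cR$, and let $\overline K$ be the weak$^*$ closure of $K$. We claim that if $f\in s_{3\varepsilon}^\gamma(\overline K)$ and $|f(x_j)|>\varepsilon$ for blocks $x_1<\dots<x_p$ in the unit ball, $p\ge0$, then $\{\max\supp x_j\}\in\cR^{(\gamma)}$.

Only the successor step needs proof. If $f\in s_{3\varepsilon}^{\gamma+1}(\overline K)$, there are $f_n\in s_{3\varepsilon}^{\gamma}(\overline K)$ tending weak$^*$ to $f$ with $\|f_n-f\|>3\varepsilon/2$. Since the basis is shrinking, we can find arbitrarily large $n$ and arbitrarily far unit blocks $x$ with $|f_n(x)|>\varepsilon$. The inductive hypothesis for $f_n$ and $(x_1,\dots,x_p,x)$ gives the claim.

Thus $\Sz(\overline K)\le\omega^\rho$. A bound of the form $\omega^\rho$ passes to the weak$^*$ closed convex hull (\cite{LPR}, \cite{C}), which here is the dual ball.
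\end{proof}

Norm $\ell^2$ and $T^*$ by the finitely supported members of their dual balls. Their $\varepsilon$-traces have at most $\varepsilon^{-2}$ and $4/\varepsilon$ elements respectively, so both norming sets are $1$-thin. All subspaces of these two spaces therefore have Szlenk index $\omega$. Subspaces of $\ell^2$ have $\ell^1$-index $\omega$. A block subspace of $T^*$ contains uniform copies of $\ell^\infty(n)$, hence of $\ell^1(n)$, arbitrarily far out. Placing one fixed block in front of these copies gives a tree of order $\omega+1$. So every subspace of $T^*$ has $\ell^1$-index $\omega^2$.

\section{An estimate on the norming set}

A \emph{scale} consists of the following data.
\begin{enumerate}
\item[(S1)] A countable linear order $L$ with least element $0$ and at least two elements. Every nonmaximal element has an immediate successor. Moreover, $L$ is a finite sum of orders, each of which embeds into all of its nonempty final segments.
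\item[(S2)] Families $\cS_a\supseteq\cS_0$, $a\in L$, closed under subsets and spreadings, that satisfy the recursion \eqref{rec} along $L$. If $a<b$, all members of $\cS_a$ with large enough minimum belong to $\cS_b$.
\item[(S3)] Elements $\beta_k>0$ of $L$ and integers $n_k$, $k\ge1$, such that each $a\in L$ is at most some $\beta_k$. We put $\cF_0=\cS_0$ and $\cF_k=\{F\in\cS_{\beta_k}:F\subseteq[n_k,\infty)\}$.
\item[(S4)] An element $\sigma\in L$ such that for each $k\ge1$ there is $k'<k$ with $\cF_k\subseteq\cS_\sigma[\cF_{k'}]$.
\end{enumerate}
If $L$ is well-ordered, we identify it with an ordinal, and the $\cS_a$ are Schreier families. Other orders will be needed only in \S6. Two consequences of (S1) and (S2) are immediate.
\begin{enumerate}
\item[(S5)] If $a<b$ and $N\in\N$, every union of $N$ successive members of $\cS_a$ with large enough minimum belongs to $\cS_b$.
\item[(S6)] If $b>0$ and $m\in\N$, there are $a<b$ and $N\in\N$ such that each $F\in\cS_b$ with $\min F\le m$ is a union of $N$ members of $\cS_a$.
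\end{enumerate}

\begin{lemma}\label{scale}
Every permitted $\rho\ge2$ carries a scale in which $\sigma$ is the largest power of $\omega$ strictly below $\rho$.
\end{lemma}

\begin{proof}
This largest power exists precisely because $\rho$ is permitted, and $\sigma<\rho\le\sigma\omega$. Cantor normal form gives (S1). Use the Schreier families of (F2). If $\rho=\sigma\omega$, let $\beta_k=\sigma k$ and $n_k=1$, so that $\cF_k=\cS_\sigma[\cF_{k-1}]$.

Otherwise $\rho=\sigma m+\tau$ with $1\le m<\omega$ and $0<\tau\le\sigma$. Make the same choices for $k\le m$. For $k>m$, let $\alpha_k$ run through all ordinals below $\tau$, with repetitions allowed, and put $\beta_k=\sigma m+\alpha_k$. Choose $n_k$ so that the members of $\cS_{\alpha_k}$ contained in $[n_k,\infty)$ belong to $\cS_\sigma$. Then $\cF_k\subseteq\cS_\sigma[\cF_m]$ by (F2).
\end{proof}

Fix a scale and a number $0<\delta\le1/2$, and put $\theta_k=\delta^k/k!$ for $k\ge0$. Fix also a partition of $\N$ into nonempty \emph{columns} $N_1,N_2,\dots$, and a norming set $K_n\subseteq c_{00}(N_n)$ on each column. Let $K_0=\bigcup_{n\ge1}K_n$. For nonzero $x,y\in c_{00}$, write $x\prec y$ if $\supp x<\supp y$ and every column meeting $\supp x$ has a smaller number than every column meeting $\supp y$.

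Given $K\subseteq c_{00}$, an \emph{average of size $s$} is an expression
\[
h=\frac1s(f_1+\dots+f_r),\qquad 1\le r\le s,\quad f_1\prec\dots\prec f_r\text{ in }K.
\]
A sequence of averages $h_1\prec\dots\prec h_d$ is \emph{growing} if, for each $q<d$, the size of $h_{q+1}$ exceeds $\max\supp h_q$. It is \emph{$\cF$-admissible} if $\{\min\supp h_q\}\in\cF$. Let $K$ be the smallest set that contains $K_0$ and contains
\begin{equation}\label{op}
f=\theta_k(h_1+\dots+h_d)
\end{equation}
whenever $k\ge1$ and $(h_q)$ is a growing $\cF_k$-admissible sequence of averages from $K$.

Restricting a growing admissible sequence to a subset of $\N$ and discarding zero terms leaves it growing and admissible. By induction, $K$ is a norming set. Put $X=X_K$. Averages have norm at most $1$ in $X^*$. Among the functionals averaged in \eqref{op}, at most one meets a given column. Hence the norm of $X$ on $c_{00}(N_n)$ is the one given by $K_n$. When $N_n=\{n\}$ and $K_n=\{0,\pm e_n\}$ for all $n$, we call $X$ the \emph{plain space} of the scale with parameter $\delta$.

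\begin{proposition}\label{thin}
If $L$ is an ordinal $\rho$ and $K_0$ is $\rho$-thin, then $K$ is $\rho$-thin. For the plain space, every $\varepsilon$-trace with $\varepsilon>2\delta$ belongs to $\cS_\sigma$.
\end{proposition}

\begin{proof}
A trace of a member of $K_0$ in $X$ is also a trace in $X_{K_0}$. For the plain space it has at most one element. So let $f$ be as in \eqref{op}, and let $x_1<\dots<x_p$ be blocks in the unit ball with $|f(x_j)|\ge\varepsilon$. Put
\[
m_0=0,\quad m_j=\max\supp x_j,\quad P=\{\min\supp h_q:q\le d\},\quad P_j=P\cap(m_{j-1},m_j].
\]
Besides the averages that start in $P_j$, at most one $h_q$ acts on $x_j$.

\emph{Case 1: $k>2\delta/\varepsilon$.} Take $k'$ from (S4). If $P_j\in\cF_{k'}$, the sum of the averages starting in $P_j$ has norm at most $1/\theta_{k'}$. Then
\[
|f(x_j)|\le\theta_k(1+1/\theta_{k'})\le2\theta_k/\theta_{k-1}=2\delta/k<\varepsilon,
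\]
which is false. Now $P$ is a union of successive pieces from $\cF_{k'}$ whose minima form a member of $\cS_\sigma$. No $P_j$ lies inside a single piece, so each $P_j$ contains one of these minima. By spreading, $\{m_1,\dots,m_p\}\in\cS_\sigma$. This proves the second assertion.

\emph{Case 2: $k\le2\delta/\varepsilon$.} The $m_j$ with $P_j\ne\emptyset$ form a member of $\cF_k$. For any other $j$ we have $f(x_j)=\theta_kh_q(x_j)$ for a single $q$. Write $h_q=s^{-1}\sum f_i$, and let $r_j$ be the number of the $f_i$ that start in $(m_{j-1},m_j]$. At most $r_j+1$ of the $f_i$ act on $x_j$, so $\varepsilon\le(r_j+1)/(2s)$.

If $r_j\ge1$, this gives $r_j\ge\varepsilon s$. Hence each $q$ accounts for at most $1/\varepsilon$ such indices $j$. Choosing at most one of them for each $q$ produces a spreading of a subset of $P$. So these $m_j$ are covered by at most $1/\varepsilon$ members of $\cF_k$.

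If $r_j=0$, a single $f_i$ acts on $x_j$, and $1\ge|f_i(x_j)|\ge2\varepsilon s$. The growth condition gives $q\le s\le1/\varepsilon$, so at most $\varepsilon^{-2}$ functionals $f_i$ arise in this way. The corresponding $m_j$ are covered by at most $\varepsilon^{-2}$ many $2\varepsilon$-traces of $K$.

For fixed $\varepsilon$, only finitely many $k$ fall under Case 2. Each $\cF_k$, and also $\cS_\sigma$, has index less than $\omega^\rho$. By (F3), the property required for $\varepsilon$ follows from that for $2\varepsilon$. It is trivial for $\varepsilon>1$.
\end{proof}

\section{Attaining the bounds in subspaces}

In this section the scale and the columns are arbitrary. A \emph{transversal subspace} of $X$ is the closed span of a sequence $y_1\prec y_2\prec\cdots$ in $c_{00}$.

\begin{proposition}\label{lower}
Let $Y$ be a transversal subspace that does not contain $\ell^1$. Then $L$ is well-ordered. If $\rho$ is its order type, then $I(Y)\ge\omega^{1+\rho}$ and $\Sz(Y)\ge\omega^\rho$.
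\end{proposition}

The proof needs four lemmas. Fix such a $Y$. A \emph{sequence in $Y$} will mean a normalized block sequence of $(y_i)$; its terms increase with respect to $\prec$. For $a\in L$ and $s\in\N$, define the $1$-unconditional seminorm
\[
\|x\|_{a,s}=\sup\sum_q|h_q(x)|,
\]
where $(h_q)$ runs over the growing $\cS_a$-admissible sequences with all sizes at least $s$. Write $|x|_a=\|x\|_{a,\min\supp x}$. All but the first of the averages acting on $x$ have size greater than $\min\supp x$. Therefore
\begin{equation}\label{first}
\|x\|_{a,s}\le\|x\|_{0,s}+|x|_a .
\end{equation}
Call a sequence $(x_j)$ in $Y$ \emph{$a$-large} if $\inf_s\limsup_j\|x_j\|_{a,s}>0$. If it is not $a$-large, then $|x_j|_a\to0$.

\begin{lemma}\label{large}
Let $(x_j)$ be an $a$-large sequence in $Y$.
\begin{enumerate}
\item If $a$ is not maximal, there are a subsequence and $c>0$ such that, for each $N$, any $N$ sufficiently late terms of the subsequence satisfy a lower $\ell^1$-estimate with constant $c$.
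\item The set $\{b\in L:b\ge a\}$ is well-ordered.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence with $\|x_j\|_{a,s_j}>c'>0$ and $s_j>\max\supp x_{j-1}$. Choose witnessing averages supported in $\supp x_j$, and let $F_j\in\cS_a$ be the set of their starting points. Any concatenation of these sequences is growing. Adjusting signs, we obtain
\begin{equation}\label{concat}
\Bigl\|\sum_{j\in J}\lambda_jx_j\Bigr\|\ge c'\theta_k\sum_{j\in J}|\lambda_j|
\quad\text{whenever}\quad\bigcup_{j\in J}F_j\in\cF_k .
\end{equation}
Part (1) follows from (S5) on choosing $\beta_k>a$.

If (2) fails, there is a chain $\beta_k=b_0>b_1>b_2>\cdots$ of elements above $a$. Pass to a further subsequence starting beyond $n_k$, so sparse that from $\min\supp x_j$ onward, members of $\cS_a$ lie in $\cS_{b_j}$ and unions of at most two successive members of $\cS_{b_j}$ lie in $\cS_{b_{j-1}}$. For each $r$, downward induction on $j$ gives $F_j\cup\dots\cup F_r\in\cS_{b_{j-1}}$. Thus $F_1\cup\dots\cup F_r\in\cF_k$ for all $r$. By \eqref{concat}, $Y$ contains $\ell^1$, a contradiction.
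\end{proof}

We use the finite form of James's blocking argument \cite{J}. Given $c>0$ and $n$, there is $N$ such that any $N$ unit vectors with lower $\ell^1$-estimate $c$ have normalized successive blocks $w_1,\dots,w_n$ whose sum $z$ has norm at least $n/2$. For blocks of the basis of $X$, we then have
\begin{equation}\label{james}
\|z\|\ge n/2,\qquad\|z\|_{0,s}\le1+n/s\quad(s\in\N).
\end{equation}
Indeed, for $t$ successive functionals $f_i$, at most $t+n$ of the numbers $f_i(w_l)$ are nonzero.

It follows that some sequence in $Y$ is not $0$-large: if the first one we try is $0$-large, apply Lemma \ref{large}(1) and normalize the vectors in \eqref{james}. Hence we may fix a null sequence $\varphi(s)\ge2/s$ such that $Y$ contains a $0$-flat sequence, where $(x_j)$ is called \emph{$a$-flat} if
\[
\limsup_j\|x_j\|_{a,s}\le\varphi(s)\quad\text{for all }s.
\]

By (S2), a $b$-flat sequence is $a$-flat for all $a<b$. This permits diagonalization. Suppose that for each $a$ in a set $\{a_1,a_2,\dots\}$ there is an $a$-flat sequence in $Y$. Choose $x_j$ far out in a $\max_{i\le j}a_i$-flat sequence, so that $\|x_j\|_{a_i,s}\le\varphi(s)+1/j$ for $i,s\le j$. Then $(x_j)$ is $a_i$-flat for every $i$.

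\begin{lemma}\label{local}
Let $b>0$, and let $(x_j)$ be $a$-flat for all $a<b$. Suppose that $\varphi(s)<\varepsilon$ and $m\in\N$. Then, for all sufficiently large $j$, we have $\sum_q|h_q(x_j)|<\varepsilon$ for every growing $\cS_b$-admissible sequence with sizes at least $s$ and $\min\supp h_1\le m$.
\end{lemma}

\begin{proof}
Take $a<b$ and $N$ from (S6). Separating the first average that acts on $x_j$ bounds the sum by $\|x_j\|_{0,s}+N|x_j|_a$. The upper limit of this quantity is at most $\varphi(s)$.
\end{proof}

\begin{lemma}\label{flat}
Some sequence in $Y$ is $b$-flat for every nonmaximal $b\in L$.
\end{lemma}

\begin{proof}
It suffices to treat one $b$ at a time. Let $W$ be the set of $b\in L$ for which $\{a:a\ge b\}$ is well-ordered. In the finite sum given by (S1), every nonempty final segment of an ill-founded summand is ill-founded. So $W$ is the union of the summands after the last ill-founded one, or all of $L$ if there is none. In particular $W$ is well-ordered.

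If $b\notin W$, a $0$-flat sequence is not $b$-large, by Lemma \ref{large}(2). It is therefore $b$-flat, by \eqref{first}. We proceed by induction on $W$. Let $b\in W$ be nonzero and nonmaximal. By diagonalization, take $(x_j)$ that is $a$-flat for all $a<b$. If it is not $b$-large, it is $b$-flat by \eqref{first}. Otherwise pass to the subsequence given by Lemma \ref{large}(1), with constant $c$, and fix $k$ with $\beta_k>b$.

Given $n$, take $N$ from James's argument and $s$ with $\varphi(s)<1/N$. Choose terms $v_1\prec\dots\prec v_N$, starting beyond $s$, so late that they satisfy the lower $\ell^1$-estimate and $\|v_l\|_{b,1}\le1/\theta_k$. The latter is possible by (S2). Arrange also that, for $l\ge2$, the term $v_l$ satisfies the conclusion of Lemma \ref{local} with $\varepsilon=1/N$ and $m=\max\supp v_{l-1}$.

Consider a growing $\cS_b$-admissible sequence with sizes at least $s$, restricted to $\bigcup\supp v_l$. It contributes at most $1/\theta_k$ on the first $v_l$ that it meets, and less than $1/N$ on each later one. Hence $\|\sum v_l\|_{b,s}\le1/\theta_k+1$.

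Form $z$ as in \eqref{james} from $v_1,\dots,v_N$. By unconditionality its coefficients with respect to the $v_l$ have modulus at most $1$, so $|z|_b\le1/\theta_k+1$. By \eqref{first} and \eqref{james},
\[
\frac{\|z\|_{b,t}}{\|z\|}\le\frac2t+\frac2n\Bigl(2+\frac1{\theta_k}\Bigr)\quad\text{for all }t .
\]
Taking such vectors successively for $n=1,2,\dots$ and normalizing gives a $b$-flat sequence.
\end{proof}

\begin{lemma}\label{cube}
For each $n$ there are normalized blocks $z_1\prec\dots\prec z_n$ of $(y_i)$, starting as late as we please, with $\|z_1+\dots+z_n\|\le6$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/n$ and fix $s$ with $\varphi(s)<\varepsilon$. We choose the $z_l$ from the sequence of Lemma \ref{flat}, together with integers $0=k_1<\dots<k_n$. Take any $z_1$ starting beyond $s$. Given $z_{l-1}$, choose $k_l$ so that $\theta_k\|z_{l-1}\|_{\ell^1}<\varepsilon$ for $k>k_l$. Then choose $z_l$ satisfying the conclusion of Lemma \ref{local} for $m=\max\supp z_{l-1}$ and each $b=\beta_k$, $k\le k_l$. Put $k_{n+1}=\infty$ and $z=\sum z_l$.

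Let $f\in K$ be supported in $\supp z$. If $f\in K_0$, it meets at most one $z_l$, and $f(z)\le1$. Otherwise $f=\theta_kh_1+g$, where $g=\theta_k\sum_{q\ge2}h_q\in K$. We have $\theta_kh_1(z)\le\|z\|/2$, and the averages in $g$ have size at least $s$.

Suppose that $g\neq0$, and let $z_i$ be the first term that it meets. If $l>i$ and $k\le k_l$, then $|g(z_l)|<\varepsilon$ by the choice of $z_l$. If $k>k_{l+1}$, then $|g(z_l)|\le\theta_k\|z_l\|_{\ell^1}<\varepsilon$. Among the indices $l\ge i$, this leaves only $i$ and at most one $l$ with $k_l<k\le k_{l+1}$. So $g(z)\le3$. It follows that $\|z\|\le\|z\|/2+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We construct finite dimensional spaces $E_1\prec E_2\prec\cdots$ in $Y$. Choose $s_j$ larger than every integer in the support of $E_{j-1}$. Take $2^js_j$ vectors as in Lemma \ref{cube}, lying after $E_{j-1}$. Split them into $2^j$ consecutive groups of length $s_j$, and let $E_j$ be the span of the group sums.

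The group sums are $6$-equivalent to the basis of $\ell^\infty(2^j)$. Hence $E_j$ contains unit vectors $u_{j,1},\dots,u_{j,j}$ with lower $\ell^1$-estimate $1/6$. Given $x\in E_j$, pick a group whose coefficient in $x$ has largest modulus, and average almost norming functionals of its members. This gives an average $h$ of size $s_j$, supported on that group, with $h(x)\ge\|x\|/12$. Such averages, for different $j$, form a growing sequence. Since $\cF_k$ is spreading,
\begin{equation}\label{fdd}
\Bigl\|\sum_{j\in F}x_j\Bigr\|\ge\frac{\theta_k}{12}\sum_{j\in F}\|x_j\|
\qquad(F\in\cF_k,\ x_j\in E_j).
\end{equation}
Also $(u_{j,1})$ is $0$-large, so $L$ is well-ordered by Lemma \ref{large}(2).

Fix $k$ and put $\beta=\beta_k$, so that $\iota(\cF_k)=\omega^\beta$. For $F\in\cF_k$ with $1\notin F$, let $t_F$ be the sequence consisting of $u_{1,1}$ followed by the lists $(u_{j,1},\dots,u_{j,j})$, $j\in F$, in increasing order of $j$. By \eqref{fdd} and unconditionality, the initial segments of the $t_F$ form an $\ell^1$-$C$ tree $T$ with $C=144/\theta_k$.

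If $F\in\cF_k^{(\gamma+1)}$, then $F\cup\{j\}\in\cF_k^{(\gamma)}$ for all large $j$, and $t_{F\cup\{j\}}$ extends $t_F$ by $j$ terms. By induction, $F\in\cF_k^{(\gamma)}$ implies $t_F\in D^{\omega\gamma}(T)$. Taking $F=\emptyset$ gives $I(Y)>\omega^{1+\beta}$.

Put $c=\theta_k/12$. The basis of $Y$ is shrinking, so $(u_{j,1})$ is weakly null. We claim that for each $F\in\cF_k^{(\gamma)}$ some $f\in s^\gamma_{c/2}(B_{Y^*})$ satisfies $f(u_{j,1})\ge c$ for all $j\in F$. For $\gamma=0$ this follows from \eqref{fdd}, and at limits it follows from compactness. At a successor, take a weak$^*$ limit of functionals chosen for the sets $F\cup\{j\}$, and use weak nullity. Thus $\Sz(Y)>\omega^\beta$.

Both indices are powers of $\omega$, and every ordinal below $\rho$ is at most some $\beta_k$. The proposition follows.
\end{proof}

\begin{corollary}\label{plain}
Let $X$ be a plain space. If $L$ is well-ordered of type $\rho$, then $X$ is reflexive and every subspace $Y$ satisfies $I(Y)=\omega^{1+\rho}$ and $\Sz(Y)=\omega^\rho$. If $L$ is not well-ordered, every subspace of $X$ contains $\ell^1$.
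\end{corollary}

\begin{proof}
Every subspace contains a copy of a block subspace, and block subspaces are now transversal. Apply Propositions \ref{upper}, \ref{thin} and \ref{lower}. In the well-ordered case $X$ contains neither $\ell^1$ nor $c_0$, since $\Sz(c_0)=\omega$ and $\rho\ge2$. Its basis is unconditional, so it is reflexive.
\end{proof}

\section{Spaces not containing $\ell^1$}

Call $\ell^2$, $T^*$ and the plain spaces of well-ordered scales \emph{basic}. Both indices are constant on the subspaces of a basic space $Z$. If $\Sz(Z)=\omega^\rho$, then $Z$ has a $\rho$-thin norming set, and $I(Z)=\omega^{1+\rho}$ unless $Z=\ell^2$. By Lemma \ref{scale}, each $\omega^\eta$ with $\eta$ permitted is the $\ell^1$-index of a basic space. This already proves Corollary \ref{her}.

Suppose that norming sets on $\N$ are moved onto disjoint infinite sets $N_n$ by the increasing bijections. Their union norms the $c_0$-sum of the corresponding spaces. A trace of a functional from the $n$th set is a spreading of one of its original traces, and is contained in $[\min N_n,\infty)$. In particular, a finite direct sum of spaces with $\rho$-thin norming sets has a $\rho$-thin norming set.

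\begin{lemma}\label{sum}
Let $Y\subseteq Z_1\oplus\dots\oplus Z_r$, where each $Z_n$ is basic or contains $\ell^1$ in every subspace. If $Y$ does not contain $\ell^1$, then $I(Y)=I(Z_n)$ and $\Sz(Y)=\Sz(Z_n)$ for some basic $Z_n$.
\end{lemma}

\begin{proof}
Let $Q_J$ be the projection onto the summands indexed by $J$. Choose a minimal $J$ such that $Q_J$ is bounded below on a finite codimensional subspace $Y_0$ of $Y$. For $n\in J$, minimality implies that $Q_{J\setminus\{n\}}$ has arbitrarily small norm on suitable subspaces of $Y_0$ \cite[Proposition 2.c.4]{LTz}. Thus $Q_{\{n\}}$ embeds a subspace of $Y$ into $Z_n$. So $Z_n$ is basic, $I(Y)\ge I(Z_n)$ and $\Sz(Y)\ge\Sz(Z_n)$.

Pick $n\in J$ with $I(Z_n)$ largest, and write $\Sz(Z_n)=\omega^\rho$. The space $Y$ embeds into $\ell^2\oplus\bigoplus_{i\in J}Z_i$. If $Z_n=\ell^2$, this is a Hilbert space. Otherwise it has a $\rho$-thin norming set, and Proposition \ref{upper} gives the reverse inequalities.
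\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\omega_1\notin\Sigma$, and of Theorem \ref{szlenk}]
The conditions are necessary by the results quoted in \S1, and because $X$ has the largest index among its subspaces. They make $\Sigma$ countable, so (c) holds.

Conversely, let $\Sigma$ be a set of permitted ordinals with largest element $\eta$. If $\Sigma$ is finite, a direct sum of basic spaces has spectrum $\Sigma$, by Lemma \ref{sum}. Suppose that $\Sigma$ is infinite, so that $1+\eta=\eta$. List its other elements as $\eta_1,\eta_2,\dots$. Give $\eta$ the scale of Lemma \ref{scale}, with distinguished element $\sigma$.

Let $Z_n$ be a basic space with $I(Z_n)=\omega^{\eta_n}$. When $\eta_n\ge3$, take it to be the plain space, with parameter $2^{-n}$, of a scale from Lemma \ref{scale}. The distinguished element $\sigma_n$ of that scale is a power of $\omega$ below $\eta$, so $\sigma_n\le\sigma$. Partition $\N$ into infinite columns so that, for all such $n\ge2$, the members of $\cS_{\sigma_n}$ contained in $[\min N_n,\infty)$ belong to $\cS_\sigma$. Let $K_n$ be the norming set of $Z_n$, moved onto $N_n$.

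We check that $K_0$ is $\eta$-thin. Given $\varepsilon$, the second assertion of Proposition \ref{thin} shows that, for all but finitely many $n$, the $\varepsilon$-traces coming from $K_n$ lie in $\cS_\sigma$. For each remaining $n$ they lie in a regular family of index less than $\omega^\eta$. Now form $X$ as in \S3 with $\delta=1/2$. It contains every $Z_n$. By Propositions \ref{upper} and \ref{thin}, both indices of $X$ are at most $\omega^\eta$.

Let $Y$ be a subspace of $X$, and let $P_r$ be the projection onto the first $r$ columns. If some $P_r$ is bounded below on $Y$, then $Y$ embeds into $Z_1\oplus\dots\oplus Z_r$. In this case $Y$ is reflexive and has the same indices as some $Z_n$.

Otherwise, for every $r$, there are unit vectors in $Y$ arbitrarily close to finitely supported vectors that vanish on the first $r$ columns. A gliding hump argument shows that $Y$ contains a copy of a transversal subspace. By Proposition \ref{lower}, $I(Y)=\Sz(Y)=\omega^\eta$. This case includes $Y=X$.

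Thus $X$ has spectrum $\Sigma$. Neither case allows $Y$ to be isomorphic to $c_0$ or $\ell^1$, so $X$ is reflexive. For Theorem \ref{szlenk}, apply the construction to $\{1+\rho:\rho\in\Sigma\}$. The space $\ell^2$ is then not used, and every subspace satisfies $I(Y)=\omega\cdot\Sz(Y)$.
\end{proof}

\section{Spaces containing $\ell^1$}

\begin{proposition}\label{nec}
For every separable $X$, the countable ordinals in the spectrum of $X$ form an analytic set.
\end{proposition}

\begin{proof}
The sequences $y=(y_i)$ that are dense in the unit sphere of a subspace $Y$ of $X$ form a Borel set. Let $T_n(y)$ be the tree of all $(i_1,\dots,i_r)$ for which $(y_{i_1},\dots,y_{i_r})$ has lower $\ell^1$-estimate $1/n$. A perturbation argument shows that $Y$ does not contain $\ell^1$ exactly when all these trees are well-founded, and that then $I(Y)=\sup_no(T_n(y))$.

For a countable linear order $t$, let $\omega^t$ be the lexicographically ordered set of finite nonincreasing sequences in $t$. Let $A$ be the set of $t$ for which there is a $y$ with the following two properties.
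\begin{enumerate}
\item Each $T_n(y)$ admits a strictly decreasing map into $\omega^t$.
\item For each $v\in\omega^t$, the tree of strictly decreasing sequences of elements $\le v$ admits a strictly increasing map into some $T_n(y)$.
\end{enumerate}
Here trees are ordered by extension. The set $A$ is analytic. If $t$ is a well-order of type $\eta$, the two properties together say that $I(Y)=\omega^\eta$.
\end{proof}

For the converse we must put an analytic family of spaces into one space without creating new indices. We regard a space with a basis as a norm on $c_{00}$, coded by its values on rational vectors.

\begin{proposition}\label{amalgam}
Let $\mathcal A$ be a nonempty analytic set of spaces with normalized unconditional bases. There is a space $X$ with an unconditional basis that contains a copy of every member of $\mathcal A$, such that every subspace of $X$ not containing $\ell^1$ embeds into a finite direct sum of members of $\mathcal A$.
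\end{proposition}

\begin{proof}
Let $(u_i)$ be Pe\l czy\'nski's universal unconditional basis, taken normalized and $1$-unconditional. Every normalized unconditional basic sequence is equivalent to a subsequence of it \cite[Theorem 2.d.10]{LTz}. The increasing sequences $(i_n)$ for which $(u_{i_n})$ is equivalent to the basis of a member of $\mathcal A$ form an analytic set. This set is the projection of the set of branches of a tree $T$ on $\N\times\N$ with no maximal nodes.

For a node $t=((i_1,j_1),\dots,(i_n,j_n))$, put $u_t=u_{i_n}$. We view a branch as the set of its nodes. For a chain $B$ and $x\in c_{00}(T)$, put $p_B(x)=\|\sum_{t\in B}x(t)u_t\|$. A \emph{segment} is a finite interval of a branch. Two segments are \emph{incomparable} if their first nodes are. Let $\|x\|_{(s)}$ be the supremum of $\sum_ip_{B_i}(x)$ over families of at most $s$ pairwise incomparable segments. Let $X$ be the completion of $c_{00}(T)$ under
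\[
\|x\|=\sum_{s=1}^\infty s^{-2}\|x\|_{(s)} .
\]
The unit vectors form a $1$-unconditional basis. On vectors supported in a branch $B$, the norm is a constant multiple of $p_B$. So the branches span copies of exactly the members of $\mathcal A$.

Let $Y\subseteq X$ not contain $\ell^1$. There is $C$ such that $\|y\|\le C\|y\|_{(1)}$ on $Y$. Otherwise there would be unit vectors $y_j\in Y$ with $\|y_j\|_{(s)}\le s\|y_j\|_{(1)}\to0$ for each $s$. As the norm is an $\ell^1$-sum over $s$, a subsequence would be equivalent to the $\ell^1$-basis.

It remains to show that $\max_{B\in\mathcal B}p_B$ is an equivalent norm on $Y$ for some finite set $\mathcal B$ of branches. Suppose not. Fix $N\ge2$ and put $\varepsilon=1/(2N)$.

Given any finite $\mathcal B$, we can find $y_j\in Y$ with $\|y_j\|_{(1)}=1$ such that $y_j\to0$ coordinatewise and $p_B(y_j)\to0$ for $B\in\mathcal B$. To see this, apply the supposition to increasing finite sets of branches that contain $\mathcal B$ and eventually cover each node. Let $U_j$ be the union of the branches $B$ with $p_B(y_j)\ge\varepsilon$. Passing to a subsequence, assume that $U_j$ converges pointwise to a set $U\subseteq T$.

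If $t_1,\dots,t_r\in U$ are pairwise incomparable, then for large $j$ each $t_i$ starts a segment on which $y_j$ has norm at least $\varepsilon/2$. Hence $(\varepsilon/2)\sum_{s\le r}1/s\le C$. So antichains in $U$ have bounded size, and $U$ is covered by finitely many branches.

Carry out this construction $N$ times. We obtain sequences $(y^l_j)_j$ and sets $U^l$, $1\le l\le N$, where the $l$th sequence tends to zero on finitely many branches covering $U^1\cup\dots\cup U^{l-1}$. Now, in the order $l=N,N-1,\dots,1$, choose a term $y^l$ of the $l$th sequence and a finitely supported restriction $z^l$ of it such that $\|y^l-z^l\|<\varepsilon$ and
\begin{enumerate}
\item[(i)] $\supp z^l$ misses $U^1\cup\dots\cup U^{l-1}$;
\item[(ii)] for $m>l$, no node of $\supp z^l$ precedes or equals a node of $\supp z^m$;
\item[(iii)] for $m>l$, every branch $B$ meeting $\supp z^m$ satisfies $p_B(z^l)<\varepsilon$.
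\end{enumerate}
Any sufficiently late term will do. For (iii), note that the supports already chosen are finite and miss $U^l$, by (i).

Put $z=\sum z^l$. By (iii), $p_B(z)\le1+N\varepsilon$ for every branch $B$. Each $z^l$ has norm greater than $1/2$ on some segment that starts in $\supp z^l$. By (ii) and (iii), these $N$ segments are pairwise incomparable. The $z^l$ are disjointly supported, so $\|z\|_{(s)}\ge s/2$ for $s\le N$. Consequently $y=\sum y^l\in Y$ satisfies
\[
\|y\|_{(1)}\le2,\qquad\|y\|\ge\frac12\sum_{s\le N}\frac1s-\frac12 .
\]
For large $N$ this contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\omega_1\in\Sigma$]
Necessity follows from Proposition \ref{nec} and the results quoted in \S1. For sufficiency, let $A$ be an analytic set of linear orders whose well-ordered members have exactly the order types in $\Sigma\setminus\{\omega_1\}$.

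Consider the scales whose order $L$ is defined on a subset of $\N$ and for which $1+L$ is isomorphic to a member of $A$. The requirements (S1)--(S4) assert the existence of countably many objects satisfying Borel conditions, so these scales form an analytic set. The norm of a plain space depends in a Borel way on its scale. Indeed, it is a supremum over countably many formal expressions built from \eqref{op}, each subject to finitely many conditions $F\in\cF_k$. Hence the plain spaces of these scales, with $\delta=1/2$, form an analytic set. Add $\ell^1$ to it, add $\ell^2$ if $1\in\Sigma$, and add $T^*$ if $2\in\Sigma$. Call the result $\mathcal A$.

By Corollary \ref{plain}, each member of $\mathcal A$ either contains $\ell^1$ in every subspace, or is basic with index $\omega^\eta$ for some $\eta\in\Sigma$. By Lemma \ref{scale}, every countable $\eta\in\Sigma$ occurs. Let $X$ be the space given by Proposition \ref{amalgam}. Its spectrum contains $\Sigma$. A subspace of $X$ either contains $\ell^1$ or embeds into a finite sum of members of $\mathcal A$. In the latter case Lemma \ref{sum} shows that its index is $\omega^\eta$ with $\eta\in\Sigma$. So the spectrum of $X$ is $\Sigma$.
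\end{proof}

\end{document}
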